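# The Brownian queue is Bernoulli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitman's transformation preserves the law of two-sided Brownian motion with positive drift. Keane and O'Connell (2008) asked whether it is Bernoulli, or even ergodic. We prove that it is Bernoulli: the i.i.d. exponential queue lengths at the origin determine the whole path. We also characterise the continuous paths that these queue lengths determine up to time change, extend the coding to every ergodic invariant law, and give an explicit reconstruction whose error after $n$ steps has exact order $n^{-1/3}$. The proof adapts an idea of Abraham and Delmas: turning a tree upside down commutes with erasing its short branches.

## 1. Introduction

### The problem

Let $X$ be a two-sided standard Brownian motion with drift $\nu>0$ and $X(0)=0$. Put
$$TX(t)=2M(t)-X(t)-2M(0),\qquad M(t)=\sup_{s\le t}X(s).$$
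The process $M-X$ is the length of the stationary Brownian queue. The map $T$ is also the time evolution of the box-ball system on the real line [CKST]. We use the following classical result.

**Brownian Burke theorem** ([HW], [OY]; in this form, [KO, §3]). *The process $TX$ has the law of $X$. The variable $M(0)$ is exponential with rate $2\nu$ and is independent of $(TX(t))_{t\le0}$.*

Define the *current* $\xi=(\xi_k)_{k\in\mathbb Z}$ by
$$\xi_k(X)=\sup_{s\le0}T^kX(s).$$
This sequence is stationary, and $(\xi_k)_{k\ge1}$ is a function of $(TX(t))_{t\le0}$. Hence the $\xi_k$ are i.i.d., and $T$ has a Bernoulli factor. Keane and O'Connell [KO, §3] observed this and asked whether $X$ can be recovered from $\xi$. They posed as an open problem "whether or not this transformation is Bernoulli, or even ergodic".

### Previous results

For the simple random walk with drift, Keane and O'Connell proved that $T$ is Bernoulli. Their argument recovers one lattice step at a time, using the indices $k$ with $\xi_k=0$. For Brownian motion there is no first step, and no $\xi_k$ vanishes.

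Croydon, Kato, Sasada and Tsujimoto [CKST] extended the lattice reconstruction. They showed that a subcritical invariant law on nearest-neighbour paths is ergodic if and only if its current is. Croydon and Sasada [CS] proved ergodicity for product measures of the discrete and ultra-discrete KdV equations.

In continuous space, Armendáriz, Blanc, Ferrari and Gabrielli [ABFG] constructed a soliton decomposition for paths with locally finitely many corners, deferring the dynamics to later work. Keane and O'Connell compared their problem with the ergodicity of Lévy's transformation, which Ling [L] has recently proved to be exact. That theorem concerns a different map and is not used here.

To my knowledge, the Bernoulli factor was the best available result on the Brownian problem, and ergodicity remained open.

### New results

**Theorem 1.** *For every $\nu>0$, the map $X\mapsto\xi(X)$ is an isomorphism mod $0$ between $T$ and the shift on $(\mathbb R_+^{\mathbb Z},\mathrm{Exp}(2\nu)^{\otimes\mathbb Z})$. In particular $T$ is Bernoulli, hence mixing and ergodic.*

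This rests on a deterministic theorem. Let $\mathcal C$ be the set of continuous $f:[0,\infty)\to\mathbb R$ with $f(0)=0$ and $f(t)\to+\infty$. For $f\in\mathcal C$ put
$$J_f(t)=\min_{s\ge t}f(s),\qquad x(f)=-J_f(0),\qquad Uf=2J_f-f+2x(f).$$
Call $f$ *admissible* if $U^kf\in\mathcal C$ for all $k\ge0$. This holds whenever $f(t)/t$ has a finite positive limit, since $U$ preserves that limit. The current of an admissible path is the sequence $x_k(f)=x(U^kf)$, $k\ge0$. Set
$$\delta(f)=\liminf_{k\to\infty}x_{2k}(f)+\liminf_{k\to\infty}x_{2k+1}(f).$$

A *time change* is a continuous nondecreasing surjection of $[0,\infty)$ onto itself. Write $f\sim f'$ if $f\circ a=f'\circ a'$ for some time changes $a,a'$. Since $U(f\circ a)=(Uf)\circ a$, time changes do not affect the current.

**Theorem 2.** *For an admissible path $f$, the following are equivalent:*

1. *Every admissible $f'$ with the same current as $f$ satisfies $f'\sim f$.*
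2. *$\delta(f)=0$.*

The *halves* of a two-sided path $X$ are $X^+(t)=X(t)$ and $X^-(t)=-X(-t)$, for $t\ge0$. Let $\Omega$ be the set of paths whose two halves are admissible. We check in Section 2 that $T$ is a bijection of $\Omega$.

**Theorem 3.** *Let $\mu$ be any $T$-invariant probability measure on $\Omega$. Then $\delta(X^+)=\delta(X^-)=0$ almost surely. If $\mu$ is ergodic, or if almost every path is parametrised by its total variation, then $\xi$ is an isomorphism mod $0$ between $(\Omega,\mu,T)$ and the shift equipped with the law of $\xi$.*

The reconstruction is explicit. For $x\ge0$ and a continuous $w:[0,\infty)\to\mathbb R$, not necessarily starting at $0$, define the *fold*
$$P_xw(t)=2\Big(\max_{[0,t]}w-x\Big)^+-w(t).$$
We compare paths by
$$D_t(f,F)=\inf_\theta\ \sup_{0\le s\le t}|f(s)-F(\theta(s))|,$$
where $\theta$ ranges over the increasing homeomorphisms of $[0,\infty)$.

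**Theorem 4.** *Let $f$ be Brownian motion on $[0,\infty)$ with drift $\nu>0$ and current $(x_k)$. Let $F_n=P_{x_0}P_{x_1}\cdots P_{x_{n-1}}\mathrm{id}$, where $\mathrm{id}(s)=s$. Fix $t>0$. Almost surely, for all large $n$,*
$$\frac1{32}\Big(\frac t{\nu n}\Big)^{1/3}\le D_t(f,F_n)\le16\Big(\frac t{\nu n}\Big)^{1/3}.$$

Thus, up to parametrisation, Brownian motion with drift is the almost sure limit of a straight line folded at independent exponential levels.

### The method

The excursions of $f$ above $J_f$ code a forest of real trees grafted on a spine. The map $U$ turns each excursion upside down, exchanging local maxima (leaves) with local minima (branch points).

Abraham and Delmas [AD] studied a reversal of the Brownian tree and forest that makes the same exchange. They observed that it commutes with erasing a length $h$ from the tip of every branch [AD, §3.2]. This reduces questions about the Brownian tree to trees with finitely many leaves.

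The map $U$ is not their reversal, and we use none of their theorems. But their principle holds for folds, with a correction at the origin (Proposition 7): erasing a folded path gives a straight segment followed by a fold of the erased path. Under iteration these segments accumulate and push the unknown part of the path to infinity. So the current determines every erased path.

For erasure of Brownian paths see Neveu and Pitman [NP]. The version used here is a time-reversed form of Schertzer's description by two-sided Skorokhod reflection [S]. Lattice relatives of the commutation appear in the soliton theory of the box-ball system [LLP], [FNRW]. Inverse Pitman transforms appear in [BBO] and, with random parameters in an affine setting, in [DH]. Everything we need about folds and erasure is proved below.

Path spaces carry the Borel structure of locally uniform convergence, and all the sets and functionals we use are Borel.

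## 2. Folds

The fold $P_x$ commutes with time changes. It is also *causal*: its output on $[0,t]$ depends only on its input on $[0,t]$. If $N(t)=\max\{x,\max_{[0,t]}g\}$, then
$$P_xg=2N-g-2x.$$

**Lemma 5.**

(a) *If $g\in\mathcal C$ and $f=P_xg$, then $f\in\mathcal C$, $J_f=N-2x$, $x(f)=x$ and $Uf=g$.*

(b) *If $f\in\mathcal C$, then $f=P_{x(f)}Uf$.*

*Proof.* (a) For $s\ge t$ we have $f(s)\ge N(s)-2x\ge N(t)-2x$. Equality holds at the first $s\ge t$ with $g(s)=N(t)$. This gives $f\in\mathcal C$ and the formula for $J_f$, and the rest follows.

(b) Put $x=x(f)$, $g=Uf$ and $J=J_f$. We must show that $N=J+2x$. The function $J+2x$ is nondecreasing and dominates both $x$ and $g$, so $N\le J+2x$.

If $J(t)=-x$, equality at $t$ is clear. Otherwise let $s\in(0,t]$ be the first time with $J(s)=J(t)$. For $r<s$ we have $J(r)<J(s)$, so $J(r)=\min_{[r,s]}f$. Letting $r\uparrow s$ gives $J(s)=f(s)$. Therefore $N(t)\ge g(s)=J(t)+2x$. ∎

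For $X\in\Omega$ we have $M(0)=x(X^-)$, and the definition of $T$ reads
$$(TX)^-=UX^-,\qquad (TX)^+=P_{x(X^-)}X^+.$$
By Lemma 5, $T$ is a bijection of $\Omega$, with
$$(T^{-1}X)^-=P_{x(X^+)}X^-,\qquad (T^{-1}X)^+=UX^+.$$
Consequently
$$\xi_k(X)=x_k(X^-),\qquad \xi_{-k-1}(X)=x_k(X^+)\qquad(k\ge0).\tag{1}$$

## 3. Erasure and folds

Fix $h>0$. For $f\in\mathcal C$ and $t\ge0$, let $\tau_f(t)$ be the first $s\ge t$ at which the interval $f([t,s])$ has length $h$. Define $u_f(t)$ by
$$f([t,\tau_f(t)])=[u_f(t),\,u_f(t)+h].$$
Thus $u_f\le f\le u_f+h$.

Informally, $u_f$ is the path with its peaks erased, and $u_f+h$ is the path with its valleys filled. These are translates of each other, which is why erasure is compatible with turning a path upside down.

**Lemma 6.** *Write $u=u_f$.*

(a) *For $s<t$, $|u(s)-u(t)|\le\operatorname{osc}_{[s,t]}f$. In particular $u$ is continuous.*

(b) *The function $u$ is nondecreasing on any interval where $f<u+h$, and nonincreasing on any interval where $f>u$.*

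(c) *The function $u$ is monotone on any interval where $f$ is monotone, and on any interval where the oscillation of $f$ is less than $h/2$.*

*Proof.* For $s<t$ we have $\tau_f(s)\le\tau_f(t)$. Hence $[u(s),u(s)+h]\subset f([s,t])\cup[u(t),u(t)+h]$, which gives
$$u(s)+h\le\max\Big\{u(t)+h,\max_{[s,t]}f\Big\},\qquad u(s)\ge\min\Big\{u(t),\min_{[s,t]}f\Big\}.\tag{2}$$
Since $u(t)\le f(t)\le u(t)+h$, this proves (a) and the first assertion of (c).

Suppose $f<u+h$ on a compact interval. By uniform continuity, $\max_{[s,t]}f<u(s)+h$ for all sufficiently close $s<t$ in that interval. Then (2) gives $u(s)\le u(t)$. The other half of (b) is symmetric.

Finally, suppose $f$ has oscillation less than $h/2$ on an interval. By (a), $f-u$ has oscillation less than $h$ there. It therefore omits $0$ or omits $h$, and (b) applies. ∎

By (c), $u_f$ has locally finite variation. Let $V_f(t)$ be its total variation on $[0,t]$. This is a time change, because $u_f\to\infty$. The *erased path* $\Lambda f$ is the unique function on $[0,\infty)$ such that
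$$\Lambda f(V_f(t))=u_f(t)\qquad(t\ge0).$$
It is $1$-Lipschitz. Put $m(f)=-u_f(0)\in[0,h]$. For a time change $a$ we have $u_{f\circ a}=u_f\circ a$ and $V_{f\circ a}=V_f\circ a$. We add a superscript $h$ when the scale varies.

**Proposition 7.** *Let $g\in\mathcal C$, $x\ge0$ and $f=P_xg$. Put*
$$N(t)=\max\Big\{x,\max_{[0,t]}g\Big\},\qquad w=u_g+h,\qquad \ell=(w-N)^+.$$
*Then*
$$m(f)=\min\{x,h-m(g)\},\qquad \ell(0)=(h-m(g)-x)^+,\tag{3}$$
$$V_f(t)=V_g(t)+\ell(0)-\ell(t),\tag{4}$$
*and*
$$\Lambda f(r)=\begin{cases}r-m(f),&0\le r\le\ell(0),\\[2pt] P_x(h+\Lambda g)\,(r-\ell(0)),&r\ge\ell(0).\end{cases}\tag{5}$$

*Proof.* **Step 1: a formula for $u_f$.** We show that
$$u_f=N+(N-w)^+-2x.\tag{6}$$

Suppose first that $w(t)\le N(t)$. On $[t,\tau_g(t)]$ we have $g\le w(t)$, so $N$ is constant and $f=2N(t)-2x-g$ there. Hence $\tau_f(t)=\tau_g(t)$ and $u_f(t)=2N(t)-2x-w(t)$.

Suppose instead that $w(t)>N(t)$. Let $\sigma$ be the first time in $[t,\infty)$ at which $g$ equals $N(t)$. Since $g$ reaches $w(t)$ by time $\tau_g(t)$, we have $\sigma<\tau_g(t)$. On $[t,\sigma]$ the path $f$ is a reflection of $g$, so $\sigma<\tau_f(t)$ as well. By Lemma 5(a), $f(\sigma)=N(t)-2x$ is the minimum of $f$ on $[t,\infty)$. Hence $u_f(t)=N(t)-2x$.

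This proves (6). Taking $t=0$ gives (3).

**Step 2: the fold of $w$.** Let $O=\{t:w(t)>N(t)\}$, a relatively open subset of $[0,\infty)$. On $O$ we have $g\le N<w$. By Lemma 6(b), $w$ is nondecreasing on the closure of each component of $O$. We claim that
$$\max\Big\{x,\max_{[0,t]}w\Big\}=\max\{N(t),w(t)\}.$$
The inequality $\ge$ follows from $w\ge g$. For the converse, note that $x\le N(t)$, and take $s\le t$. Let $e$ be the first time in $[s,t]$ outside $O$, with $e=t$ if there is none. Then $w(s)\le w(e)\le\max\{N(t),w(t)\}$.

The claim and (6) give
$$P_xw=N+|N-w|-2x=u_f+\ell.\tag{7}$$

**Step 3: the variation.** We use the standard fact that if $\psi$ is continuous and has locally finite variation, then $|d\psi|$ gives no mass to $\{\psi=0\}$. Consider three sets.

- On $\{w>N\}$ we have $du_f=dN\ge0$, $dw\ge0$ and $d\ell=dw-dN$.
- On $\{w<N\}$ we have $g<N$, so $N$ is locally constant. Thus $du_f=-dw$ and $d\ell=0$.
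- On $\{w=N\}$, apply the fact to $w-N$, $(N-w)^+$ and $\ell$. It gives $du_f=dN=dw$ and $d\ell=0$.

In each case $|du_f|=|dw|-d\ell$. Integrating proves (4).

**Step 4: the erased path.** Let $\varphi$ be the right side of (5). Its two expressions agree at $r=\ell(0)$, by (7). Since $w=(h+\Lambda g)\circ V_g$ and $P_x$ commutes with time changes, (4) and (7) give
$$\varphi\big(V_f(t)+\ell(t)\big)=\varphi\big(\ell(0)+V_g(t)\big)=P_xw(t)=u_f(t)+\ell(t).\tag{8}$$
We must show that $\varphi(V_f(t))=u_f(t)$. For $t\notin O$ this is (8).

Let $t\in O$, and let $\alpha$ be the left endpoint of its component. On $[\alpha,t]$ the function $w$ is nondecreasing and $P_xw=w-2x$. So $P_xw$ and $V_g$ have the same increments there. By (8), $\varphi$ has slope $1$ on $[V_f(\alpha)+\ell(\alpha),\,V_f(t)+\ell(t)]$.

Either $\ell(\alpha)=0$ or $\alpha=0$. In the latter case $\varphi$ has slope $1$ on $[0,\ell(0)]$ by definition. In both cases $\varphi$ has slope $1$ on $[V_f(\alpha),\,V_f(t)+\ell(t)]$. This interval contains $V_f(t)$, so (8) gives $\varphi(V_f(t))=u_f(t)$. ∎

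## 4. Reconstruction from the current

A *chain* with parameters $x_0,\dots,x_{n-1}\ge0$ is a sequence $f_0,\dots,f_n\in\mathcal C$ with $f_k=P_{x_k}f_{k+1}$. By Lemma 5, the iterates $U^kf$ of an admissible path form a chain whose parameters are its current.

Write $m_k=m(f_k)$, and let $\ell_k$ be the length $\ell(0)$ of the initial segment in (5) for the fold $f_k=P_{x_k}f_{k+1}$. By (3),
$$m_k=\min\{x_k,h-m_{k+1}\},\qquad \ell_k=(h-m_{k+1}-x_k)^+=h-m_k-m_{k+1}.\tag{9}$$

This recursion has two useful consequences. First, if $i<j<n$ have opposite parity, then
$$\sum_{k=i}^{j-1}\ell_k\ \ge\ \sum_{k=i}^{j-1}(-1)^{k-i}\ell_k\ =\ h-m_i-m_j\ \ge\ h-x_i-x_j.\tag{10}$$

Second, let $(m_k',\ell_k')$ be another solution of (9) with the same parameters and with $m_k'\in[0,h]$. Put $d_k=|m_k-m_k'|\in[0,h]$. The functions $z\mapsto\min\{x_k,z\}$ and $z\mapsto(z-x_k)^+$ are nondecreasing and sum to $z$. Hence
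$$d_{k+1}-d_k=|\ell_k-\ell_k'|.\tag{11}$$

**Proposition 8.** *Let $(f_k)$ and $(f_k')$ be chains with the same parameters $x_0,\dots,x_{n-1}$. If $L=\sum_{k<n}\ell_k\ge2h$, then $\Lambda f_0=\Lambda f_0'$ on $[0,L-2h]$.*

*Proof.* Suppose $k<n$ and $d_k>0$. Then $m_k$ and $m_k'$ are not both equal to $x_k$, so one of $\ell_k,\ell_k'$ vanishes. By (11), $\ell_k\le d_{k+1}-d_k$. Since $(d_k)$ is nondecreasing, these indices contribute at most $h$ to $L$.

There is therefore a largest $j<n$ with $d_j=0$. As $\ell_j\le h$, we have $\sum_{k<j}\ell_k\ge L-2h$. By (11), $m_k=m_k'$ for $k\le j$ and $\ell_k=\ell_k'$ for $k<j$.

The paths $\Lambda f_j$ and $\Lambda f_j'$ agree at $0$. If $k<j$ and $\Lambda f_{k+1}=\Lambda f_{k+1}'$ on $[0,r]$, then (5) and causality give $\Lambda f_k=\Lambda f_k'$ on $[0,r+\ell_k]$. Downward induction finishes the proof. ∎

**Lemma 9.** *For $f,f'\in\mathcal C$ there is an increasing homeomorphism $\theta$ of $[0,\infty)$ with the following property. Whenever $\Lambda f=\Lambda f'$ on $[0,V_f(t)+h]$, we have $|f-f'\circ\theta|\le2h$ on $[0,t]$.*

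*Proof.* Define $\theta$ by
$$V_{f'}(\theta(s))+h(1-e^{-\theta(s)})=V_f(s)+h(1-e^{-s}).$$
Then $|V_f-V_{f'}\circ\theta|\le h$. Under the hypothesis, the Lipschitz property of $\Lambda f$ gives $|u_f-u_{f'}\circ\theta|\le h$ on $[0,t]$. Both $f-u_f$ and $f'-u_{f'}$ take values in $[0,h]$, and the bound follows. ∎

### Proof of Theorem 2

**Sufficiency.** Suppose $\delta(f)=0$, and let $f'$ be admissible with the same current. Fix $h>0$. There are infinitely many disjoint index intervals $[i,j]$ with $j-i$ odd and $x_i,x_j\le h/4$. By (10), $\sum_k\ell_k=\infty$. Proposition 8 then gives $\Lambda^hf=\Lambda^hf'$ on all of $[0,\infty)$. By Lemma 9 there is a homeomorphism $\theta_h$ with $\sup|f-f'\circ\theta_h|\le2h$.

Put $a_h=(\mathrm{id}+\theta_h)^{-1}$ and $a_h'=\theta_h\circ a_h$. These functions are nondecreasing and sum to $\mathrm{id}$, so they are $1$-Lipschitz. Along some sequence $h\to0$ they converge locally uniformly to nondecreasing functions $a,a'$ with
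$$a+a'=\mathrm{id},\qquad f\circ a=f'\circ a'.$$
At least one of $a,a'$ is unbounded. Since $f$ and $f'$ tend to infinity, both are. So $a,a'$ are time changes and $f\sim f'$.

**Necessity.** Suppose $\delta(f)>0$. There are $n$ and $\varepsilon>0$ such that $x_{n+2k}\ge\varepsilon$ for all $k\ge0$. Let $e$ be the finite path that goes linearly from $0$ to $-\varepsilon$ and back to $0$. Write $*$ for concatenation.

If $g\in\mathcal C$ and $\min(\pm e)\ge-x(g)$, the definitions give
$$x\big((\pm e)*g\big)=x(g),\qquad U\big((\pm e)*g\big)=(\mp e)*Ug.$$
The condition always holds for $-e$, and it holds for $e$ when $x(g)\ge\varepsilon$. Hence $g'=e*U^nf$ is admissible and has the same current as $U^nf$. By Lemma 5(a), $f'=P_{x_0}\cdots P_{x_{n-1}}g'$ is admissible and has the same current as $f$.

If $f'\sim f$, then $g'\sim U^nf$. But $g'$ makes exactly one more downcrossing of $[-\varepsilon,0]$ than $U^nf$. The number of downcrossings is finite and invariant under time change, so $f'\not\sim f$. ∎

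**Example.** Admissible paths with $\delta>0$ exist. For $i\ge0$, let $g_i$ be the path with slopes $\pm1$ that first descends to $-2i-1$ and whose $j$-th subsequent descent has length $4(i+j)+1$ and ends at height $4j^2-2j-2i-1$. Then $Ug_i$ starts upwards, and its $j$-th descent has length $4(i+j)+1$ and ends at height $4j^2-6j-2i$. One more step gives $U^2g_i=g_{i+1}$. Thus $g_0$ is admissible and $x_k(g_0)=k+1$.

## 5. Proof of Theorem 1

It remains to recover the Brownian clock. For $f\in\mathcal C$ and $\varepsilon>0$, let $S_0=0$, and let $S_{i+1}$ be the first time after $S_i$ at which $|f-f(S_i)|=\varepsilon$. Put
$$K_\varepsilon(t)=\max\{i:S_i\le t\}.$$
Let $R_\varepsilon(t)$ be the number of sign changes in the sequence $f(S_i)-f(S_{i-1})$, $1\le i\le K_\varepsilon(t)$.

For Brownian motion with drift, almost surely, for all $t\ge0$,
$$\varepsilon^2K_\varepsilon(t)\to t,\qquad \varepsilon^2R_\varepsilon(t)\to t/2\qquad\text{as }\varepsilon=2^{-j}\to0.\tag{12}$$
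Indeed, without drift the durations $S_{i+1}-S_i$ are i.i.d. with mean $\varepsilon^2$ and variance $O(\varepsilon^4)$, and the signs are i.i.d. and fair. Apply Chebyshev's inequality and Borel–Cantelli to the first $\lfloor q\varepsilon^{-2}\rfloor$ steps, for each rational $q>0$. Monotonicity in $t$ then gives (12). The Cameron–Martin theorem transfers it to drift $\nu$ on every bounded interval.

The halves of $X$ are Brownian motions with drift $\nu$, so they are almost surely admissible. By (1) and the Burke theorem, their currents are i.i.d. exponential. Hence $\delta(X^\pm)=0$ almost surely.

Let $G\subset\Omega$ be the Borel set on which both halves satisfy $\delta=0$ and (12). It has full measure. Suppose two paths in $G$ have the same $\xi$, and let $f,f'$ be corresponding halves. By (1) and Theorem 2, $f\circ a=f'\circ a'$ for some time changes $a,a'$.

The count $K_\varepsilon(r)$ for $f\circ a$ equals the count $K_\varepsilon(a(r))$ for $f$, and likewise for $f'$. So (12) gives $a=a'$, and therefore $f=f'$.

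Thus $\xi$ is injective on the invariant Borel set $\bigcap_{k\in\mathbb Z}T^kG$, which has full measure. By the Lusin–Souslin theorem, an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse. Finally, $\xi_k\circ T=\xi_{k+1}$, and the law of $\xi$ is the stated product measure. ∎

The same argument shows that $U$, acting on one-sided Brownian motion with drift $\nu$, is isomorphic to a one-sided Bernoulli shift. In particular it is exact.

## 6. Proof of Theorem 3

Let $f$ be either half of a path with law $\mu$. By Section 2, the law of $f$ is $U$-invariant, and it is ergodic if $\mu$ is.

**Step 1: $\delta(f)=0$ almost surely.** Fix $h>0$ and consider the $U$-invariant event $E=\{\delta(f)>h\}$. On $E$ there are $\alpha,\beta\ge0$ with $\alpha+\beta=h$ such that $x_{2k}\ge\alpha$ and $x_{2k+1}\ge\beta$ for all large $k$.

For large indices, the sequence $m_{2k}'=\alpha$, $m_{2k+1}'=\beta$ solves (9) with $\ell'\equiv0$. By (11), $\sum_k\ell_k<\infty$ on $E$. Invariance and bounded convergence give
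$$\mathbb E[\ell_0;E]=\mathbb E[\ell_k;E]\to0.$$
So $\ell_0=0$ almost surely on $E$.

Apply Proposition 7 with $g=Uf$ and $x=x(f)$. Almost surely on $E$, (4) becomes
$$V_{Uf}(t)=V_f(t)+\ell(t).$$
Invariance also gives $\mathbb E[\arctan V_{Uf}(t);E]=\mathbb E[\arctan V_f(t);E]$. Hence, almost surely on $E$, the continuous nonnegative function $\ell$ vanishes at all rational times, and therefore everywhere.

However, $\ell$ is never identically zero. Let $s$ be the first time $g$ reaches $x+1$. For $t<s$ close to $s$ we have $s<\tau_g(t)$, so $w(t)\ge x+1>N(t)$ and $\ell(t)>0$.

Thus $E$ is null for every $h>0$, and $\delta(f)=0$ almost surely.

**Step 2: the parametrisation.** As in Section 5, it suffices to find a Borel set of full measure on which the current determines $f$. If the paths are parametrised by total variation, then $f\circ a=f'\circ a'$ forces $a=a'$, and Theorem 2 finishes the proof.

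Suppose instead that $\mu$ is ergodic. Put
$$\Phi_f(t)=\sum_{j\ge1}2^{-j}\arctan V_f^{1/j}(t),\qquad \Phi(t)=\mathbb E\,\Phi_f(t).$$
Both functions are bounded, continuous and nondecreasing, and $\Phi_{f\circ a}=\Phi_f\circ a$. If $\Phi_f$ is constant on an interval, then so is every $u_f^{1/j}$, and hence so is $f$.

Almost every $f$ has the following three properties.

1. $\delta(f)=0$.
2. $n^{-1}\sum_{k<n}\Phi_{U^kf}(t)\to\Phi(t)$ for all $t$.
3. The path $f$ is constant on every interval on which $\Phi$ is constant.

Property 2 follows from Birkhoff's theorem at rational $t$, and then from monotonicity and the continuity of $\Phi$. Property 3 holds because $\Phi$ has only countably many maximal nondegenerate intervals of constancy, and $\Phi_f$ is almost surely constant on each.

Let $f,f'$ have these properties and the same current. Theorem 2 gives $f\circ a=f'\circ a'$, hence $(U^kf)\circ a=(U^kf')\circ a'$ for all $k$. Property 2 gives $\Phi\circ a=\Phi\circ a'$. Property 3 then gives $f\circ a'=f\circ a=f'\circ a'$. Since $a'$ is onto, $f=f'$. ∎

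## 7. Proof of Theorem 4

Write $\rho=(t/(\nu n))^{1/3}$. The paths $f$ and $F_n$ are the first terms of two chains with the same parameters $x_0,\dots,x_{n-1}$.

### Upper bound

Take $h=8\rho$ and $b=\lceil1/(\nu h)\rceil$. Inside $\{0,\dots,n-1\}$ choose $\lfloor n/(2b)\rfloor$ disjoint blocks of $2b$ consecutive indices. Call a block *good* if it contains both an even and an odd index $k$ with $x_k\le h/4$.

Blocks are good independently, each with probability at least $(1-e^{-1/2})^2>1/7$. Their number is asymptotic to $n\nu h/2$, which has order $n^{2/3}$. By Hoeffding's inequality and Borel–Cantelli, almost surely at least $n\nu h/14$ blocks are good for all large $n$. By (10), each good block contributes at least $h/2$ to $L=\sum_{k<n}\ell_k$. Hence
$$L\ge\frac{n\nu h^2}{28}=\frac{512\,t}{28\,h}>\frac{18\,t}{h}.$$

Choose a power of two $\varepsilon\in[h/8,h/4)$. On each $[S_i,S_{i+1}]$ the oscillation of $f$ is at most $2\varepsilon<h/2$. By Lemma 6, $u_f$ is monotone there and varies by at most $2\varepsilon$. So (12) gives, for large $n$,
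$$V_f(t)\le2\varepsilon\,(K_\varepsilon(t)+1)\le\frac{17\,t}{h}.$$
Thus eventually $L-2h\ge V_f(t)+h$. Proposition 8 and Lemma 9 give $D_t(f,F_n)\le2h=16\rho$.

### Lower bound

A *zigzag* is a continuous function on $[0,\infty)$ that has slopes $\pm1$, has finitely many corners, and tends to $+\infty$. Let $\kappa$ denote its number of corners in $(0,\infty)$.

**Lemma 10.** *If $w$ is a zigzag, then so is $P_xw$, and $\kappa(P_xw)-\kappa(w)\in\{0,1\}$. The difference is $1$ if $x>w(0)$.*

*Proof.* Let $Z$ be the set of times $s$ with $w(s)=\max\{x,\max_{[0,s]}w\}$. It is a finite union of disjoint closed intervals, possibly degenerate, exactly one of which is unbounded. Off $Z$ the two paths have opposite slopes, so they have the same corners. In the interior of $Z$ both have slope $1$. On the components of $Z$ the counts are as follows.

- On a bounded component not containing $0$, each path has one corner: $P_xw$ at the left endpoint and $w$ at the right endpoint.
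- On the unbounded component, if it does not contain $0$, $P_xw$ has one corner and $w$ has none.
- On a component containing $0$, $P_xw$ has no corner. The path $w$ has at most one, and none if the component is unbounded.

Finally, $0\notin Z$ when $x>w(0)$. ∎

The lemma gives $\kappa(F_n)\le n$. We also apply it to the erased paths, using (5). We have $\Lambda\,\mathrm{id}=\mathrm{id}$, each path $h+\Lambda g$ starts at height at most $h$, and prefixing a straight segment removes no corner. Therefore, for any $h>0$,
$$\kappa(\Lambda^hF_n)\ge n-B,\qquad\text{where } B=\#\{k<n:x_k\le h\}.\tag{13}$$

Choose powers of two $\eta\in[\rho/4,\rho/2)$ and $\varepsilon\in(\rho/16,\rho/8]$, and now take $h=7\eta$. Suppose that $D_t(f,F_n)\le\rho/32$. Then some $\theta$ satisfies $|f-F_n\circ\theta|<\varepsilon/2$ on $[0,t]$.

Over each of the first $K_\varepsilon(t)$ steps at scale $\varepsilon$, the increments of $f$ and $F_n\circ\theta$ have the same sign. So $F_n$ has at least $R_\varepsilon(t)$ corners before $\theta(t)$. Consequently $[\theta(t),\infty)$ splits into at most $n-R_\varepsilon(t)+1$ intervals on which $F_n$ is monotone.

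The steps of $f$ at scale $\eta$, transported by $\theta$, split $[0,\theta(t)]$ into at most $K_\eta(t)+1$ intervals. On each of them the oscillation of $F_n$ is at most $2\eta+\varepsilon<h/2$.

By Lemma 6(c), $u_{F_n}$ is monotone on each interval of these two families. Hence
$$\kappa(\Lambda^hF_n)\le n-R_\varepsilon(t)+K_\eta(t)+1.$$
Together with (13), this gives
$$R_\varepsilon(t)\le K_\eta(t)+B+1.\tag{14}$$

The variable $B$ is binomial with mean at most $2\nu hn\le7t/\rho^2$, and $\rho^{-2}$ has order $n^{2/3}$. Hoeffding's inequality and Borel–Cantelli give $B\le(7+o(1))\,t/\rho^2$ almost surely. By (12),
$$K_\eta(t)\le(16+o(1))\,t/\rho^2,\qquad R_\varepsilon(t)\ge(32-o(1))\,t/\rho^2.$$
So almost surely (14) fails for all large $n$. Hence eventually $D_t(f,F_n)>\rho/32$. ∎

The lower bound concerns the approximations $F_n$. We do not claim it for every function of $x_0,\dots,x_{n-1}$.
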